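\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PFA}{P_{\mathrm{FA}}}
\newcommand{\PM}{P_{\mathrm{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Opportunistic Detection Rules: Constant-Gap Optimality and Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An opportunistic detection rule (ODR) discriminates two simple hypotheses with at most $N$ samples, and may stop early only in favor of the alternative. Zhang, Moustakides and Poor found the first-order tradeoff among its two error probabilities and its expected stopping time under the alternative. This paper determines that tradeoff to within a bounded number of samples at every operating point. In the finite regime, for every $N$ and every feasible pair of error levels, we give an explicit ODR that no other ODR meeting those levels can beat by more than $k$ samples, except with probability $2e^{-kC}$, where $C$ is the Chernoff information. No moment condition is needed. A two-sided version gives an approximate Wald--Wolfowitz theorem for truncated tests. In the asymptotic regime, under standard regularity conditions, we determine the false alarm probability that must be added to that of the Neyman--Pearson test in order to stop early, up to a factor $1+o(1)$. This price has a phase transition that the error exponents do not reveal. As consequences, we obtain the optimal expected stopping time to within $o(1)$, a second-order Stein--Chernoff lemma with bounded expected stopping time, and the Bayes risk to within $o(c)$ as the sampling cost $c$ vanishes.
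\end{abstract}

\section{Introduction}

A statistician observes independent and identically distributed (i.i.d.) samples $X_1,X_2,\ldots$ with density either $p_0$ (hypothesis $\HH_0$) or $p_1$ (hypothesis $\HH_1$), and has to decide by time $N$. An \emph{opportunistic detection rule} (ODR) \cite{zmp} is a test whose stopping time $T$ can be smaller than $N$ only when the decision is $\HH_1$. Its figures of merit are the false alarm probability $\PFA$, the miss probability $\PM$, and the expected stopping time $\E_1T$ under $\HH_1$. The basic quantity is therefore
\[
t^*_N(\alpha,\beta)=\inf\{\E_1T:\ \PFA\le\alpha,\ \PM\le\beta\}.
\]

The main theorem of Zhang, Moustakides and Poor \cite[Thm.~3]{zmp} describes this tradeoff on the scale of $N$. A pair of error exponents $(\Delta_{\mathrm{FA}},\Delta_{\mathrm M})$ is achievable with $\E_1T\le\eta N+o(N)$ exactly when it is achievable by fixed-sample-size (FSS) tests and $\Delta_{\mathrm{FA}}\le\eta D(p_1\|p_0)$. This leaves an uncertainty of $o(N)$ samples, and it does not say how early one can stop when $\alpha$ is close to the Neyman--Pearson (NP) value. The same paper asks what happens under finer constraints on $\E_1T$, and how the Bayesian optimal ODR behaves as the sampling cost vanishes.

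\subsection{Related Work}

\subsubsection{FSS Hypothesis Testing}
The tradeoff between the two error exponents is due to Hoeffding \cite{hoeffding}; see also \cite{blahut}. Strassen \cite{strassen} found the second-order term in the Stein--Chernoff lemma, and the theorem of Bahadur and Ranga Rao \cite{br} gives the NP error probabilities up to a factor $1+o(1)$. We take the NP curve as given and measure everything from it.

\subsubsection{Sequential Hypothesis Testing}
Without a deadline, the sequential probability ratio test (SPRT) is optimal under both hypotheses \cite{ww}, and the one-sided SPRT is optimal among power-one tests \cite[pp.~107--108]{crs}. Lorden obtained optimality to within $O(1)$ samples for rules that stop once the posterior risk is small \cite{lorden67}, and to within $o(1)$ samples for combinations of one-sided SPRTs \cite{lorden77}. Li and Tan \cite{litan} found the constant term in the logarithms of the optimal error probabilities under an expected sample size constraint; the constant $\kappa_0$ below is the one appearing there. None of these results involves a deadline. Lalitha and Javidi \cite{lj} found first-order exponents for tests that exceed a nominal length with exponentially small probability.

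With a deadline, optimal rules are computed by backward induction \cite[Sec.~II]{zmp}. Eisenberg and Ghosh \cite{eg} studied stopping as soon as the NP decision is certain. Stochastic curtailment \cite{lsh} stops when the conditional null probability of eventual rejection exceeds a constant. This conditional probability has recently been used to make FSS tests anytime valid \cite{kvm,hw}, and finite-horizon testing has been treated as a control problem in \cite{taga,clerico}. Our rule uses the same conditional probability, but compares its complement with a multiple of the likelihood ratio. We know of no earlier explicit rule that is optimal to within a constant uniformly in $(N,\alpha,\beta)$. The form of our guarantee is modeled on competitive optimality in source coding \cite{cover}. Our asymptotic analysis borrows the idea of a slowly changing perturbation from nonlinear renewal theory \cite{ls,woodroofe}.

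\subsection{Overview of Results}

\subsubsection{Finite Analysis}
Let $\alpha_N(\beta)$ be the NP false alarm probability, and call $\delta=\alpha-\alpha_N(\beta)$ the \emph{slack}. Theorem~\ref{thm:main} shows that an explicit rule built from the slack is optimal to within a constant number of samples, for all $N$, $\alpha$ and $\beta$. It also gives a formula for $t_N^*(\alpha,\beta)$ with the same accuracy. Theorem~\ref{thm:two} extends the comparison to all truncated tests and to both hypotheses.

\subsubsection{Asymptotic Analysis}
We then determine the slack needed to achieve $\E_1T\le t$, up to a factor $1+o(1)$. Below a critical value of $t/N$, it is that of the best power-one test (Theorem~\ref{thm:low}). Above that value it is exponentially smaller. Theorem~\ref{thm:exact} gives a single formula for both phases and the window between them. The theorem of \cite{zmp} and answers to the two questions above follow as corollaries.

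Section~\ref{sec:finite} contains the finite analysis, Section~\ref{sec:asym} the asymptotic analysis, and Section~\ref{sec:concl} the conclusion.

\section{Finite Analysis}\label{sec:finite}

Throughout, $p_0$ and $p_1$ are distinct and mutually absolutely continuous. Let $Y_i=\log(p_1(X_i)/p_0(X_i))$, $Y=Y_1$, $S_n=Y_1+\cdots+Y_n$ and $\Lambda_n=e^{S_n}$. Put
\[
\psi(\vt)=\log\E_0e^{\vt Y},\qquad C=-\min_{0\le\vt\le1}\psi(\vt)>0,
\]
so that $C$ is the Chernoff information. The filtration $(\FF_n)$ is generated by the samples and an independent randomizing variable. A \emph{truncated test} consists of a stopping time $1\le T\le N$ and an $\FF_T$-measurable decision $\hat\HH$. It is an ODR if $\hat\HH=\HH_1$ on $\{T<N\}$.

For $\beta\in(0,1)$, the NP test accepts $\HH_0$ with probability $g(S_N)$, where $g=1$ below a threshold $\tau$, $g=0$ above $\tau$, and $\E_1g(S_N)=\beta$. Its false alarm probability is $\alpha_N(\beta)$. The levels $(\alpha,\beta)$ are feasible for truncated tests exactly when $\alpha\ge\alpha_N(\beta)$. Define
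\[
F_j(x)=\PP_0(S_j\le x),\qquad q_j(x)=\E_0(1-e^{S_j-x})^+,
\]
and, for $n<N$,
\[
\tilde M_n=\frac{F_{N-n}(\tau-S_n)}{\Lambda_n},\qquad M_n=\frac{q_{N-n}(\tau-S_n)}{\Lambda_n}\le\tilde M_n .
\]
Both are $\PP_1$-martingales. The function $q_j(x)$ is nondecreasing in $x$, and also in $j$ by Jensen's inequality.

\subsection{Early Stopping under the Alternative}

\medskip\hrule\medskip
\noindent\textbf{Algorithm S-ODR: The Slack Rule}

\noindent\textbf{Set:} the NP test $(g,\tau)$ with miss probability $\beta$, and $\delta=\alpha-\alpha_N(\beta)$.

\noindent\textbf{For} $n=1,\ldots,N-1$: stop and declare $\HH_1$ if $\PP_0(S_N\le\tau\mid\FF_n)\le\delta\Lambda_n$, that is, if $\tilde M_n\le\delta$.

\noindent\textbf{At} $n=N$: apply the NP test.
\medskip\hrule\medskip

Let $\hat T$ be the stopping time of this rule.

\begin{thm}\label{thm:main}
Let $N\ge1$, $\beta\in(0,1)$ and $\alpha\ge\alpha_N(\beta)$. Algorithm S-ODR has $\PFA\le\alpha$ and $\PM\le\beta$. If $T$ is the stopping time of any ODR with $\PFA\le\alpha$ and $\PM\le\beta$, then
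\begin{equation}\label{eq:comp}
\PP_1(\hat T>T+k)\le2e^{-kC},\qquad k=0,1,2,\ldots.
\end{equation}
Moreover,
\begin{equation}\label{eq:formula}
t_N^*(\alpha,\beta)\ \le\ \E_1\hat T\ \le\ 1+\sum_{n=1}^{N-1}\PP_1\bigl(F_{N-n}(\tau-S_n)>\delta e^{S_n}\bigr)\ \le\ t_N^*(\alpha,\beta)+\frac{2}{1-e^{-C}} .
\end{equation}
\end{thm}

The sum in \eqref{eq:formula} involves only the marginal laws of the $S_n$, and the gap does not depend on $(N,\alpha,\beta)$. The proof rests on two lemmas. The first says that early stopping is paid for out of the slack.

\begin{lem}\label{lem:excess}
Let $(g,\tau)$ be an NP test with error probabilities $(\alpha',\beta')$. Every truncated test satisfies
\[
\PFA-\alpha'+e^{-\tau}(\PM-\beta')\ \ge\ \E_1[M_T;\ T<N,\ \hat\HH=\HH_1].
\]
Equality holds for an ODR that applies the NP test at time $N$.
\end{lem}

{\it Proof:} With $\chi=\one(\hat\HH=\HH_0)$, the left side equals $\E_0[(g(S_N)-\chi)(1-e^{S_N-\tau})]$. The integrand is nonnegative, and it is zero whenever the NP test is applied at time $N$. On the event $\{T<N,\hat\HH=\HH_1\}\in\FF_T$ it equals $(1-e^{S_N-\tau})^+$, whose conditional $\PP_0$-mean given $\FF_T$ is $\Lambda_TM_T$. A change of measure finishes the proof. $\Box$

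The second lemma says that $\tilde M$ falls essentially as fast as the likelihood ratio rises, however close the deadline is.

\begin{lem}\label{lem:path}
(i) If $k\ge0$ and $n+k<N$, then $(e^{S_{n+k}-S_n}-1)\tilde M_{n+k}\le M_n$.

(ii) Let $T$ be a stopping time, and let $B\in\FF_T$ satisfy $B\subset\{T<N\}$ and $\E_1[M_T;B]\le\lambda\delta$. Then
\[
\PP_1(B,\ T+k<N,\ \tilde M_{T+k}>\delta)\le(1+\lambda)e^{-kC},\qquad k\ge0 .
\]
\end{lem}

{\it Proof:} (i) If $\mathsf E$ is an independent standard exponential variable, then $q_j(x)=\PP_0(S_j+\mathsf E\le x)$. Split $S_j$ into its first $k$ and last $j-k$ terms. For every real $y$,
\[
q_j(x)\ \ge\ q_k(y)F_{j-k}(x-y)\ \ge\ (1-e^{-y})F_{j-k}(x-y),
\]
where the last step uses $\E_0\Lambda_k=1$. Take $j=N-n$, $x=\tau-S_n$ and $y=S_{n+k}-S_n$, and divide by $\Lambda_n$.

(ii) Let $Z=M_T\one_B/\delta$. If $\delta=0$, then $M_T=0$ a.s.\ on $B$, and we take $Z=0$. In either case $\E_1Z\le\lambda$. By (i), the event in question implies $\Lambda_{T+k}/\Lambda_T\le1+Z$. This ratio is independent of $\FF_T$ and distributed as $\Lambda_k$. For $s\in[0,1]$, Markov's inequality bounds the probability by
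\[
\E_1(1+Z)^s\;\E_1\Lambda_k^{-s}\le(1+\lambda)e^{k\psi(1-s)} .
\]
Minimize over $s$. $\Box$

{\it Proof of Theorem~\ref{thm:main}:} The rule accepts $\HH_0$ only when the NP test does, so $\PM\le\beta$. Also,
\begin{equation}\label{eq:valid}
\PFA-\alpha_N(\beta)\le\PP_0(\hat T<N,\ S_N\le\tau)=\E_1[\tilde M_{\hat T};\ \hat T<N]\le\delta .
\end{equation}
For a competing ODR, Lemma~\ref{lem:excess} gives $\E_1[M_T;T<N]\le\delta$. Since $\hat T>T+k$ implies $T+k<N$ and $\tilde M_{T+k}>\delta$, Lemma~\ref{lem:path}(ii) with $\lambda=1$ gives \eqref{eq:comp}. Finally,
\[
\hat T\le1+\sum_{n=1}^{N-1}\one(\tilde M_n>\delta)\le T+\sum_{k\ge0}\one(T+k<N,\ \tilde M_{T+k}>\delta).
\]
Take expectations, apply Lemma~\ref{lem:path}(ii) again, and take the infimum over $T$. $\Box$

\subsection{Early Stopping under Both Hypotheses}

The same argument applies when early acceptance of $\HH_0$ is allowed. Let $(\alpha,\beta)\in(0,1)^2$ be feasible. Choose an NP test $(g,\tau)$ whose error probabilities $(\alpha',\beta')$ satisfy
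\begin{equation}\label{eq:balance}
\alpha-\alpha'=e^{-\tau}(\beta-\beta')=:\delta\ge0 .
\end{equation}
Such a test exists. The pairs $(\tau,\beta')$ with $\PP_1(S_N<\tau)\le\beta'\le\PP_1(S_N\le\tau)$ form a connected monotone curve. Along the arc from $\beta'=\beta$ to $\alpha'=\alpha$, the continuous function $\alpha-\alpha'-e^{-\tau}(\beta-\beta')$ passes from a nonnegative to a nonpositive value.

Consider the following test, with stopping time $\check T$. At a time $n<N$, it declares $\HH_1$ if $\PP_0(S_N\le\tau\mid\FF_n)\le\delta\Lambda_n$. Failing that, it declares $\HH_0$ if $\PP_1(S_N\ge\tau\mid\FF_n)\le\delta e^\tau/\Lambda_n$. At time $N$ it applies the NP test.

\begin{thm}\label{thm:two}
This test has $\PFA\le\alpha$ and $\PM\le\beta$. For every truncated test $(T,\hat\HH)$ meeting the same levels,
\[
\PP_i(\check T>T+k,\ \hat\HH=\HH_i)\le3e^{-kC},\qquad i=0,1,\quad k\ge0 .
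\]
Consequently $\E_i\check T\le\E_iT+3/(1-e^{-C})+N\max(\alpha,\beta)$ for both $i=0$ and $i=1$.
\end{thm}

{\it Proof:} Exchanging the hypotheses maps $(\tau,\delta)$ to $(-\tau,\delta e^\tau)$, preserves \eqref{eq:balance}, and swaps the two stopping conditions. So it suffices to treat $\PFA$ and $i=1$. As in \eqref{eq:valid}, $\PFA\le\alpha'+\delta=\alpha$. For a competitor, Lemma~\ref{lem:excess} and \eqref{eq:balance} give $\E_1[M_T;B]\le2\delta$ with $B=\{T<N,\hat\HH=\HH_1\}$. Now apply Lemma~\ref{lem:path}(ii) with $\lambda=2$. For the last claim, sum over $k$, and use $\check T\le N$ on the event that the competitor errs. $\Box$

Thus, whenever $\alpha$ and $\beta$ are $O(1/N)$, one explicit truncated test is optimal to within $O(1)$ samples under both hypotheses at once.

\section{Asymptotic Analysis}\label{sec:asym}

We now let $N\to\infty$. The quantities $\alpha,\beta,\tau,t$ may depend on $N$. As in \cite{zmp}, the divergences $d_0=D(p_0\|p_1)$ and $d_1=D(p_1\|p_0)$ are finite. Let $v_i\le\infty$ be the variance of $Y$ under $\HH_i$. We write $\xi$ for a standard normal variable, with distribution function $\Phi$ and density $\varphi$. In proofs, $K$ denotes large and $\gamma$ small positive constants that do not depend on $N$.

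The \emph{price} of the time budget $t$ is
\[
\Pi_N(\beta,t)=\inf\{\PFA:\ \PM\le\beta,\ \E_1T\le t\}-\alpha_N(\beta),
\]
the infimum being over ODRs. By Lemma~\ref{lem:excess},
\begin{equation}\label{eq:PiQ}
\Pi_N(\beta,t)\ge Q_N^*(\tau,t):=\inf_{\E_1T\le t}Q_\tau(T),
\end{equation}
where
\[
Q_\tau(T)=\E_0[(1-e^{S_N-\tau})^+;T<N]=\E_1[M_T;T<N].
\]
The benchmark without a deadline is
\[
a(t)=\inf\{\PP_0(T<\infty):\ T\ge1,\ \E_1T\le t\}.
\]
This function is convex because randomization is allowed. Wald's identity and Jensen's inequality give $a(t)\ge e^{-td_1}$, and one-sided SPRTs give $a(t)=e^{-td_1+o(t)}$.

If $\psi(\vt)<\infty$, let $p_\vt=p_0e^{\vt Y-\psi(\vt)}$, with law $\PP_\vt$. For $\vt<1$, the log-likelihood ratio of $p_1$ against $p_\vt$ and its drift under $\HH_1$ are
\[
W^\vt_n=(1-\vt)S_n+n\psi(\vt),\qquad \mu_\vt=D(p_1\|p_\vt)=(1-\vt)d_1+\psi(\vt).
\]
We use two classical facts.

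(F1) The infimum $V_\vt(u)=\inf_{J\ge0}\E_1[J+ue^{-W_J^\vt}]$ over stopping times is attained by stopping when $ue^{-W_n^\vt}$ first falls to or below a level that does not depend on $u$ \cite[pp.~107--108]{crs}. By convexity, $a(t)$ is therefore approached by mixtures of one-sided SPRTs for each $t>1$.

(F2) If $v_1<\infty$ and $W_1^\vt$ is non-arithmetic, then the overshoot of $W^\vt$ over a level tending to infinity converges under $\PP_1$, in law and in mean, to a variable $R_\vt$ \cite[Ch.~2]{woodroofe}.

Put $\kappa_\vt=\E R_\vt+\log\E e^{-R_\vt}$. Under (F2), a threshold $b$ gives $\E_1J=(b+\E R_\vt)/\mu_\vt+o(1)$ and $\E_1e^{-W_J^\vt}\sim e^{-b}\E e^{-R_\vt}$. Optimizing over $b$ yields, as $u,t\to\infty$,
\begin{equation}\label{eq:V}
V_\vt(u)=\frac{\log(\mu_\vt u)+1+\kappa_\vt}{\mu_\vt}+o(1),\qquad a(t)=e^{-td_1+\kappa_0+o(1)} .
\end{equation}

\begin{thm}\label{thm:low}
For all $N$, $\beta$ and $t>1$, we have $\Pi_N(\beta,t)\le(1-\alpha_N(\beta))\,a(t)$. Suppose that $\liminf t>1$ and that one of the following holds:

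(a) $\displaystyle\limsup\frac tN<\min\Bigl\{1,\ \liminf\frac{\tau/N+d_0}{d_0+d_1}\Bigr\}$;

(b) $v_0<\infty$, $t=o(\sqrt N)$ and $\limsup\alpha_N(\beta)<1$.

\noindent Then $\Pi_N(\beta,t)\sim Q_N^*(\tau,t)\sim(1-\alpha_N(\beta))\,a(t)$.
\end{thm}

The next theorem passes beyond the critical ratio in (a). Let $\Theta$ be the interior of $\{\psi<\infty\}$. Put $m=N-t$ and $y_N=\tau-td_1$, and let $\theta_N$ maximize $\vt y_N-m\psi(\vt)$ over $\vt\le0$. Define
\[
s_N^2=m\psi''(\theta_N),\qquad w_N=-\theta_Ns_N,\qquad z_N=\frac{y_N-m\psi'(\theta_N)}{s_N}.
\]
When $\theta_N\in\Theta$, both $w_N$ and $z_N$ are nonnegative and at least one of them is zero.

\begin{thm}\label{thm:exact}
Suppose that $v_1<\infty$ and that $Y$ is non-lattice, i.e., not supported on any translate of a lattice. Let $t\to\infty$, $\limsup t/N<1$ and $\theta_N\to\theta\in\Theta$. Put $r=D(p_\theta\|p_1)/D(p_1\|p_\theta)$. Then $\Pi_N(\beta,t)\sim\Pi_N^\circ$, where
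\begin{equation}\label{eq:exact}
\Pi_N^\circ=\frac1{1-\theta}\exp\Bigl\{\kappa_\theta-td_1-\theta_Ny_N+m\psi(\theta_N)+\frac{w_N^2}2+\E\log\Phi\Bigl(z_N-w_N+\frac{r\sqrt{tv_1}}{s_N}\,\xi\Bigr)\Bigr\}.
\end{equation}
\end{thm}

If $z_N\to\infty$, then \eqref{eq:exact} reduces to $a(t)$. If $w_N\to\infty$, it reduces to
\begin{equation}\label{eq:deep}
\Pi_N^\circ\sim\frac{1}{(1-\theta)w_N\sqrt{2\pi}}\exp\Bigl\{\kappa_\theta-td_1-\theta_Ny_N+m\psi(\theta_N)-\frac{r^2tv_1}{2s_N^2}\Bigr\}.
\end{equation}
The two phases are separated by a window of width $O(\sqrt N)$ around $t=(\tau+Nd_0)/(d_0+d_1)$. The proofs occupy Sections~\ref{sub:low}--\ref{sub:complete}, which also treat lattice $Y$. We first draw some consequences.

\subsection{The Tradeoff Region Revisited}

Let $\tau/N\to x\in(-d_0,d_1)$. The NP exponents are then $I(x)$ and $I(x)-x$, where $I(x)=\sup_\vt[\vt x-\psi(\vt)]$. Put $\eta_0=(x+d_0)/(d_0+d_1)$. Since $I(-d_0)=0$, $I(d_1)=d_1$, and $I$ is strictly convex in between, we have $I(x)<\eta_0d_1$.

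\begin{cor}\label{cor:phase}
If $\tau/N\to x\in(-d_0,d_1)$ and $N^{-1}\log(1/\delta)\to\Delta<\infty$, then
\[
\frac{t_N^*(\alpha,\beta)}N\to\min\Bigl\{1,\ \inf_{\vt\le0:\ \psi(\vt)<\infty}\frac{\Delta+\psi(\vt)-\vt x}{\mu_\vt}\Bigr\}.
\]
The limit equals $\Delta/d_1$ when $\Delta\le\eta_0d_1$.
\end{cor}

{\it Proof:} Let $n=\lfloor\eta N\rfloor$ with $0<\eta<1$. By the law of large numbers and Cram\'er's theorem \cite[Sec.~2.2]{dz}, in $\PP_1$-probability,
\[
-N^{-1}\log\tilde M_n\to\sup_{\vt\le0:\ \psi(\vt)<\infty}[\vt x-\psi(\vt)+\eta\mu_\vt].
\]
The only possible exception is the value of $\eta$ at which $(x-\eta d_1)/(1-\eta)$ is the left end of the support of $Y$. Since $\mu_\vt\ge d_1$ for $\vt\le0$, this supremum is below $\Delta$ when $\eta$ is below the stated infimum, and above $\Delta$ when $\eta$ is above it. Apply bounded convergence in \eqref{eq:formula}. The last claim follows from $\psi(\vt)\ge-\vt d_0$. $\Box$

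For $\Delta=\Delta_{\mathrm{FA}}<I(x)$ this is the tradeoff of \cite[Thm.~3]{zmp}. In that range, and strictly beyond it, we can replace the error $o(N)$ by $o(1)$.

\begin{cor}\label{cor:o1}
Let $v_1<\infty$ and let $Y$ be non-arithmetic. If $\tau/N\to x\in(-d_0,d_1)$, $\delta\to0$ and $\limsup N^{-1}\log(1/\delta)<\eta_0d_1$, then
\[
t_N^*(\alpha,\beta)=\frac1{d_1}\Bigl(\log\frac1{\alpha-\alpha_N(\beta)}+\kappa_0\Bigr)+o(1).
\]
The conditions on $\delta$ hold whenever $\alpha\to0$ and $\alpha\ge(1+e^{-o(N)})\alpha_N(\beta)$.
\end{cor}

{\it Proof:} Let $t_\pm=(\log(1/\delta)+\kappa_0)/d_1\pm\epsilon$. Theorem~\ref{thm:low}(a) and \eqref{eq:V} give $\Pi_N(\beta,t_+)<\delta<\Pi_N(\beta,t_-)$ for large $N$, so $t_-\le t_N^*\le t_+$. $\Box$

Theorem~\ref{thm:exact} can be inverted in the same way in the second phase.

\subsection{Case Study: Gaussian Distributions}

Let $p_0=\mathcal N(0,1)$, $p_1=\mathcal N(A,1)$ and $d=A^2/2$. Then $\psi(\vt)=d\vt(\vt-1)$, and Algorithm S-ODR stops when
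\[
\Phi\Bigl(\frac{\tau-S_n+(N-n)d}{\sqrt{2d(N-n)}}\Bigr)\le\delta e^{S_n}.
\]
Here $r=1$ and $\theta_N=\min\{0,(\tau+(N-2t)d)/(2dm)\}$, and \eqref{eq:exact} becomes
\[
\Pi_N(\beta,t)\sim\frac1{1-\theta}\exp\Bigl\{\kappa_\theta-td+\E\log\Phi\Bigl(\frac{\tau+(N-2t)d}{\sqrt{2d(N-t)}}+\sqrt{\frac t{N-t}}\,\xi\Bigr)\Bigr\}.
\]
If $\tau/N\to d(1-2\nu)$ and $t/N\to\eta<1$, the exponent of the price is $d\bigl[\eta+((\eta+\nu-1)^+)^2/(1-\eta)\bigr]$. The transition is at $\eta=1-\nu$. The false alarm exponent has already saturated at $\eta=(1-\nu)^2$, which explains why the transition is invisible in the region of \cite{zmp}.

\subsection{The Two Corner Points}

A footnote in \cite[Sec.~III-B]{zmp} asks whether the comparison based on the Stein--Chernoff exponent survives when $\E_1T$ grows only as a fractional power of $N$. It does, and even bounded $\E_1T$ suffices.

\begin{cor}\label{cor:stein}
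Let $v_0<\infty$, fix $\alpha\in(0,1)$, and let $t\to t_\infty\in(1,\infty]$. Suppose that $a_\infty:=a(t_\infty)<\alpha$, where $a(\infty)=0$. The least miss probability $\beta^*$ of an ODR with $\PFA\le\alpha$ and $\E_1T\le t$ satisfies
\[
\log\frac1{\beta^*}=Nd_0+\sqrt{Nv_0}\;\Phi^{-1}\Bigl(\frac{\alpha-a_\infty}{1-a_\infty}\Bigr)+o(\sqrt N).
\]
\end{cor}

{\it Proof:} Fix $\alpha'\in(0,1)$ and choose $\beta$ with $\alpha_N(\beta)=\alpha'$. By the second-order Stein--Chernoff lemma \cite{strassen}, $\log(1/\beta)=Nd_0+\sqrt{Nv_0}\,\Phi^{-1}(\alpha')+o(\sqrt N)$. By Theorem~\ref{thm:low}, the least false alarm probability tends to $\alpha'+(1-\alpha')a_\infty$. Take $\alpha'$ slightly below and slightly above $(\alpha-a_\infty)/(1-a_\infty)$. $\Box$

At the opposite corner the deadline matters on the scale $\sqrt N$.

\begin{cor}\label{cor:corner}
Uniformly over $\delta\ge e^{-\tau}$, we have $t_N^*(\alpha,\beta)=\sum_{n<N}\PP_1(S_n<\log(1/\delta))+O(1)$. In particular, let $v_1<\infty$, fix $\beta$ and $z$ with $\Phi(-z)<\beta$, and let $\log(1/\alpha)=Nd_1-z\sqrt{Nv_1}$. Then
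\[
N-t_N^*(\alpha,\beta)\sim\sqrt{Nv_1}\,\bigl(z\Phi(z)+\varphi(z)\bigr)/d_1 .
\]
\end{cor}

{\it Proof:} Let $b=\log(1/\delta)\le\tau$. Since $1-e^{-x}\le F_j(x)\le1$, we have $\{S_n<b-1\}\subset\{\tilde M_n>\delta\}\subset\{S_n<b\}$. The expected number of visits of $S$ to a unit interval is at most $\sum_k\PP_1(S_k\le1)<\infty$, so \eqref{eq:formula} gives the first claim. For the second, $\tau=Nd_1+\sqrt{Nv_1}(\Phi^{-1}(\beta)+o(1))$, so $\alpha_N(\beta)\le e^{-\tau}=o(\alpha)$ and $\delta\sim\alpha$. The central limit theorem, with Chebyshev's inequality for domination, gives $\sum_{n<N}\PP_1(S_n\ge b)\sim(\sqrt{Nv_1}/d_1)\int_0^\infty\Phi(z-y)\,dy$. $\Box$

\subsection{The Bayesian Optimal ODR}

Let $\mathcal J=\omega_0\PFA+\omega_1\PM+c\,\E_1T$ with fixed $\omega_0,\omega_1>0$. Let $\mathcal J_N$ be the minimum of $\omega_0\PFA+\omega_1\PM$ over FSS tests with $N$ samples. For a fixed deadline, the next result answers the question raised in \cite[Sec.~IV]{zmp}. It includes the scaling $N\asymp1/c$ suggested there.

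\begin{cor}\label{cor:bayes}
Let $v_1<\infty$ and let $Y$ be non-arithmetic. If $c\to0$ and $\liminf N/\log(1/c)>1/d_0+1/d_1$, then
\[
\min\mathcal J=\mathcal J_N+\frac c{d_1}\Bigl(\log\frac{\omega_0d_1}c+1+\kappa_0\Bigr)+o(c).
\]
\end{cor}

{\it Proof:} With $\tau=\log(\omega_0/\omega_1)$, Lemma~\ref{lem:excess} gives $\min\mathcal J=\mathcal J_N+\inf_t[\omega_0Q_N^*(\tau,t)+ct]$. For small $\epsilon>0$, Theorem~\ref{thm:low}(a) applies throughout $2\le t\le(1+\epsilon)\log(1/c)/d_1$. In this range \eqref{eq:V} gives the stated minimum. Larger $t$ makes $ct$ too large, and $t<2$ gives $Q_N^*\ge(1-o(1))a(2)$. $\Box$

\subsection{Proof of Theorem~\ref{thm:low}}\label{sub:low}

{\it Proof of the Achievability Part:} Run a one-sided SPRT $T_b$, and apply the NP test at time $N$ if it has not stopped earlier. Then $\PM\le\beta$. The indicator of $\{T_b<N\}$ is nondecreasing in each $Y_i$, and $g(S_N)$ is nonincreasing. By Harris's inequality \cite{harris},
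\[
\PFA-\alpha_N(\beta)=\E_0[g(S_N);\ T_b<N]\le(1-\alpha_N(\beta))\,\PP_0(T_b<\infty).
\]
Mix over $b$ and use (F1).

{\it Proof of the Converse Part:} In case (a) let $k=\gamma N$ with $\gamma$ small. In case (b) choose $k$ with $t=o(k)$ and $k=o(\sqrt N)$. In both cases $k\to\infty$ and $t\le Kk$. Put $b=td_1+k$ and $n_1=\lceil t+2k/d_1\rceil<N$, and let $\sigma$ be the first $n\ge1$ with $S_n\ge b$.

Let $\E_1T\le t$. Define $T'=\min(T,\sigma)$ if $T\le n_1$, and $T'=\sigma$ otherwise. This is a stopping time with $\E_1T'\le t+\epsilon_N$, where $\epsilon_N=\E_1(\sigma-n_1)^+$. On $\{T\le n_1,\ T<\sigma\}$ we have $q_{N-T}(\tau-S_T)\ge\underline q:=q_{N-n_1}(\tau-b)$. Hence
\begin{equation}\label{eq:sandwich}
a(t+\epsilon_N)\le\PP_0(T'<\infty)\le e^{-b}+Q_\tau(T)/\underline q .
\end{equation}

We estimate the terms. First, $e^{-b}\le e^{-k}a(t)$. Second, $\E_1e^{-Y}=1$, so Chernoff's bound applies to the lower tail of $S_n$ and gives $\epsilon_N\le\sum_{n\ge n_1}\PP_1(S_n<b)\le Ke^{-k/K}$. Fix $0<h<\liminf t-1$. Convexity and $a(t-h)\le e^{o(k)}a(t)$ give
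\[
a(t+\epsilon_N)\ge a(t)-\epsilon_N\,a(t-h)/h=(1-o(1))\,a(t).
\]
Third, $\underline q=\PP_0(S_{N-n_1}+\mathsf E\le\tau-b)$. In case (a), the law of large numbers gives $\underline q\to1$ and $\alpha_N(\beta)\to0$. In case (b), both $\underline q$ and $1-\alpha_N(\beta)$ equal $\Phi((\tau+Nd_0)/\sqrt{Nv_0})+o(1)$. So $\underline q\sim1-\alpha_N(\beta)$ in both cases, and \eqref{eq:sandwich} and \eqref{eq:PiQ} finish the proof. $\Box$

\subsection{A Local Estimate}\label{sub:local}

The hypotheses of Theorem~\ref{thm:exact} are in force from now on. They imply $0\in\Theta$. We use Stone's local limit theorem in its uniform form \cite{stone}, \cite[Sec.~8.7]{borovkov}: with $s^2=j\psi''(\vt)$ and any fixed $b>0$,
\begin{equation}\label{eq:stone}
s\,\PP_\vt\bigl(S_j-j\psi'(\vt)\in(y,y+b]\bigr)=b\,\varphi(y/s)+o(1)\qquad(j\to\infty),
\end{equation}
uniformly in $y\in\mathbb R$ and in $\vt$ in compact subsets of $\Theta$.

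For $\vt\le0$ and $w\ge0$, define
\begin{align*}
h_\vt(v)&=e^{\vt v}(1-e^{-v})\one(v>0),\qquad H_j^\vt(y)=\E_\vt\,h_\vt\bigl(y-S_j+j\psi'(\vt)\bigr),\\
\Psi(w,y)&=(1+w)\int_0^\infty e^{-wv}\varphi(y-v)\,dv=(1+w)e^{w^2/2-wy}\,\Phi(y-w).
\end{align*}
We have $e^{-y^2}/K\le\Psi(w,y)\le K$. The function $\Psi$ extends continuously to $w=\infty$ by $\Psi(\infty,y)=\varphi(y)$, and we set $\Psi(0,\infty)=1$.

\begin{lem}\label{lem:local}
Let $\vt\le0$ range over a compact subset of $\Theta$, and put $s^2=j\psi''(\vt)$ and $w=-\vt s$. As $j\to\infty$, uniformly in $\vt$ and $y$,
\begin{equation}\label{eq:loc}
(1+w)H_j^\vt(y)=\Psi(w,y/s)/(1-\vt)+o(1).
\end{equation}
Moreover, $(1+w)H_j^\vt(y)\ge e^{-Ky^2/j}/K$ for all large $j$ and $|y|\le\gamma j$.
\end{lem}

{\it Proof:} It suffices to consider sequences along which $w$ is bounded or tends to infinity. The function $h_\vt$ has total variation at most $2$.

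If $w$ is bounded, then $\vt\to0$. By the Berry--Esseen theorem, replacing the law of $S_j$ by the normal law changes $H_j^\vt(y)$ by $o(1)$. Removing the factor $1-e^{-v}$ then changes it by $O(1/s)$. This gives \eqref{eq:loc}.

If $w\to\infty$, divide the range of the argument of $h_\vt$ into cells of length $b$. By \eqref{eq:stone}, the bound on the variation, and $|\vt|b\sum_{i\ge0}h_\vt(ib)\le1$,
\[
wH_j^\vt(y)=|\vt|b\sum_{i\ge0}h_\vt(ib)\,\varphi\Bigl(\frac{y-ib}s\Bigr)+O(b)+o(1).
\]
Replacing $\varphi((y-ib)/s)$ by $\varphi(y/s)$ costs $O(1/w)$. Since $|\vt|\int h_\vt=1/(1-\vt)$, letting $b\to0$ gives \eqref{eq:loc}.

For the lower bound, let $j_1=\lfloor j/2\rfloor$ and choose $\vt'$ with $j_1(\psi'(\vt')-\psi'(\vt))=y$. If $\gamma$ is small, then $\vt'$ stays in a compact subset of $\Theta$ and $|\vt'-\vt|\le K|y|/j$. By Chebyshev's inequality, the event $\{|S_{j_1}-j_1\psi'(\vt')|\le K\sqrt j\}$ has $\PP_{\vt'}$-probability at least $1/2$. On this event, the log-likelihood ratio of $\PP_{\vt'}$ against $\PP_\vt$ on the first $j_1$ samples is at most $K(1+y^2/j)$. So its $\PP_\vt$-probability is at least $e^{-Ky^2/j}/K$. Given the first $j_1$ samples in this event, the remaining expectation is $H^\vt_{j-j_1}(y')$ with $|y'|\le K\sqrt j$. By \eqref{eq:loc}, this is at least $1/(K(1+w))$. $\Box$

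\subsection{The Optimal Stopping Problem}

\begin{prop}\label{prop:stop}
For each fixed $u\ge0$, $Q_N^*(\tau+u,t)\sim e^{-\theta u}\,\Pi_N^\circ$.
\end{prop}

{\it Proof:} We write $\E,\PP$ for $\E_1,\PP_1$, and $W_n=W_n^{\theta_N}$, $\mu_N=\mu_{\theta_N}$, $\mu=\mu_\theta$, $V=V_\theta$. In this proof $M_n$ is formed with the threshold $\tau+u$. Passing to subsequences, we may assume that $w_N\to w\le\infty$, $z_N\to z\le\infty$ and $\sqrt t/s_N\to\varrho<\infty$, and that $\theta_N$ is either always zero or always negative.

\emph{Step 1: Normalization.} Define
\[
\zeta_n=\frac{S_n-td_1-(n-t)\psi'(\theta_N)}{\sqrt t},\qquad G_n=(1+w_N)\,H^{\theta_N}_{N-n}\bigl(u+z_Ns_N-\zeta_n\sqrt t\bigr).
\]
Changing measure from $\PP_0$ to $\PP_{\theta_N}$ in the definition of $q$ gives
\[
M_n=c_N\,e^{t\mu_N-W_n}G_n,\qquad c_N=\frac{e^{N\psi(\theta_N)-\theta_N(\tau+u)-t\mu_N}}{1+w_N}.
\]
Let $\bar n=\lfloor(N+t)/2\rfloor$, so that $N-n\asymp N$ for $n\le\bar n$. Lemma~\ref{lem:local} yields the following for large $N$.

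(G1) $G_n\le K$ for $n\le\bar n$.

(G2) $\log G_n\ge-K(1+\zeta_n^2)$ if $n\le\bar n$ and $|\zeta_n|\le\gamma\sqrt t$. (When $z_N>0$ we have $\theta_N=0$, and we also use that $H_j^0$ is nondecreasing.)

(G3) For each fixed $A$, we have $\log G_n=f(\zeta_n)+o(1)$ uniformly over $|n-t|\le A\sqrt t$ and $|\zeta_n|\le A$, where $f(\zeta)=\log\Psi(w,z-\varrho\zeta)-\log(1-\theta)$.

Put $\bar f=\E f(r\sqrt{v_1}\,\xi)$. By dominated convergence, the symmetry of $\xi$, and $w_Nz_N=0$,
\begin{equation}\label{eq:cN}
c_Ne^{\bar f+\kappa_\theta}\sim e^{-\theta u}\,\Pi_N^\circ .
\end{equation}
Fix $\ell\in\mathbb R$. Let $U_n=e^\ell M_n/c_N$ for $n<N$, and $U_N=0$. This is a $\PP$-supermartingale. In Steps 2--6 we prove that
\begin{equation}\label{eq:B}
B_N:=\inf_{1\le T\le N}\E[T+U_T]=t+\frac{\ell+\bar f}\mu+\bar v+o(1),\qquad\bar v:=\frac{\log\mu+1+\kappa_\theta}\mu .
\end{equation}

\emph{Step 2: An a priori bound.} Let $\VV_N=0$ and $\VV_n=\min\{U_n,\ 1+\E[\VV_{n+1}\mid\FF_n]\}$. The infimum in \eqref{eq:B} is attained by $T^*=\min\{n\ge1:\VV_n=U_n\}$. Lemma~\ref{lem:path}(i) gives
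\begin{equation}\label{eq:Upath}
(e^{S_{n+k}-S_n}-1)\,U_{n+k}\le U_n\qquad(n+k<N).
\end{equation}
Starting from time $n$, stop when $e^{S_{n+k}-S_n}\ge1+U_n$, or at time $N$. The stopping cost is then at most $1$. By Markov's inequality, the expected wait is at most $\sum_{k\ge0}\sqrt{1+U_n}\,e^{k\psi(1/2)}$. Hence
\begin{equation}\label{eq:apriori}
\VV_n\le K\sqrt{1+U_n},\qquad\text{and therefore}\qquad U_{T^*}\le K .
\end{equation}

\emph{Step 3: A linear passage time.} Fix $L>0$; the constants $K$ will not depend on $L$. Let $\sigma$ be the first $n\ge1$ with $W_n\ge t\mu_N-L$, and let $R=W_\sigma-t\mu_N+L$ be the overshoot. The expected number of visits of $W$ to a unit interval is at most $\sum_n\PP(W_n\le1)\le K$. Therefore $\PP(R>y)\le K\sum_{i\ge0}\PP(W_1>y+i)$. As $v_1<\infty$, the variables $R$ are uniformly integrable, over both $N$ and $L$. By Wald's identity,
\begin{equation}\label{eq:wald}
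\E\sigma=t+(\E R-L)/\mu_N .
\end{equation}
Also $\E R^2\le y^2+\E\sigma\cdot\E[W_1^2;W_1>y]$ for every $y>0$, so $\E R^2=o(t)$. With $\bar S_n=S_n-nd_1$, we have
\[
\sigma-t=\frac{R-L-(1-\theta_N)\bar S_\sigma}{\mu_N},\qquad\E\bar S_\sigma^2=v_1\E\sigma .
\]
Thus $\E(\sigma-t)^2=O(t)$. By Anscombe's theorem, $\bar S_\sigma/\sqrt t$ converges in law to $\sqrt{v_1}\,\xi$, and its second moment converges too. Now $\sqrt t\,\zeta_\sigma=\bar S_\sigma+(\sigma-t)(d_1-\psi'(\theta_N))$, and
\[
1-\frac{(1-\theta)(d_1-\psi'(\theta))}\mu=\frac{\psi(\theta)+(1-\theta)\psi'(\theta)}\mu=-r .
\]
So $\zeta_\sigma$ converges in law to $r\sqrt{v_1}\,\xi$, and $\zeta_\sigma^2$ is uniformly integrable.

Let $\Gamma=\{\sigma\le\bar n,\ |\zeta_\sigma|\le\gamma\sqrt t\}$. Chernoff's bound gives $\PP(\sigma>n)\le e^{-n/K}$ for $n\ge\bar n$. Together with uniform integrability, this gives $\PP(\Gamma^c)=o(1/t)$. On $\Gamma$,
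\begin{equation}\label{eq:logU}
\log U_\sigma=\ell+L-R+\log G_\sigma .
\end{equation}
By (G1)--(G3), $\E[\log G_\sigma;\Gamma]\to\bar f$. Moreover, $R+|\log G_\sigma|\le R+K(1+\zeta_\sigma^2)$ on $\Gamma$, and the limit law of $\zeta_\sigma$ does not depend on $L$. It follows that, for every $\phi\ge0$ with $\phi(x)\le K(1+\log^+(1/x))$ and $\phi(x)\to0$ as $x\to\infty$,
\begin{equation}\label{eq:UI}
\lim_{L\to\infty}\limsup_{N\to\infty}\E[\phi(U_\sigma);\Gamma]=0 .
\end{equation}

\emph{Step 4: Stopping before $\sigma$ gains little.} Let $\sigma'=\sigma$ if $\sigma\le\bar n$, and $\sigma'=N$ otherwise. Then $\E|\sigma'-\sigma|\to0$. Since $U$ is a supermartingale, replacing $T^*$ by $\max(T^*,\sigma')$ does not increase the expected stopping cost. Hence
\[
0\le\E[\sigma'+\VV_{\sigma'}]-B_N\le\E(\sigma-T^*)^++o(1).
\]
By Wald's identity, $d_1\E(\sigma-T^*)^+=\E[S_\sigma-S_{\min(\sigma,T^*)}]$. On $\Gamma$, the integrand is at most $\log(1+K/U_\sigma)$, by \eqref{eq:Upath} and \eqref{eq:apriori}. On $\Gamma^c$, it is at most $d_1t+d_1|\sigma-t|+2\max_{n\le\sigma}|\bar S_n|$. The last two terms have $L^2$ norm $O(\sqrt t)$, by Step 3 and Doob's inequality. Since $\PP(\Gamma^c)=o(1/t)$, the contribution of $\Gamma^c$ is $o(1)$. By \eqref{eq:UI},
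\begin{equation}\label{eq:step4}
\lim_{L\to\infty}\limsup_{N\to\infty}\bigl|\E[\sigma'+\VV_{\sigma'}]-B_N\bigr|=0 .
\end{equation}

\emph{Step 5: The problem after $\sigma$.} We show that $\VV_\sigma-V(U_\sigma)\to0$ in probability. For fixed $k$, let
\[
\VV_n^{(k)}=\min_{0\le J\le k}\E[J+U_{n+J}\one(J<k)\mid\FF_n],
\]
and define $V^{(k)}(x)$ in the same way from the process $xe^{-W_j^\theta}$. The minimizing $J$ equals $k$ with conditional probability at most $U_n/k$. If it does, continue optimally from time $n+k$. By \eqref{eq:apriori} and the Cauchy--Schwarz inequality,
\[
0\le\VV_n-\VV_n^{(k)}\le K\sqrt{U_n(1+U_n)/k}.
\]
The same bound holds for $V-V^{(k)}$, because $V(x)\le K\sqrt{1+x}$.

Take any sequence of states $(n,S_n)$ with $|n-t|\le A\sqrt t$ and $|\zeta_n|\le A$, and drive all of them by the same future samples. By (G3), $U_{n+j}/U_n\to e^{-W_j^\theta}$ a.s.\ for each $j$, where $W^\theta$ is formed from those samples. Both sides have mean one, so the convergence holds in $L^1$ by Scheff\'e's lemma. Thus $\VV_n^{(k)}-V^{(k)}(U_n)\to0$ uniformly over such states with $U_n$ bounded. By Step 3, $(\sigma-t)/\sqrt t$ and $\zeta_\sigma$ are tight, and by (G1), $U_\sigma\le Ke^{\ell+L}$ on $\{\sigma\le\bar n\}$. Letting $N$, then $k$ and $A$, tend to infinity proves the claim. Both $\VV_\sigma$ and $V(U_\sigma)$ are at most $U_\sigma$, so bounded convergence gives
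\begin{equation}\label{eq:step5}
\E[\sigma'+\VV_{\sigma'}]=\E\sigma+\E[V(U_\sigma);\Gamma]+o(1).
\end{equation}

\emph{Step 6: Evaluation.} Write $V(x)=(\log x)/\mu+\bar v+e(x)$. By \eqref{eq:V} and $0\le V(x)\le x$, we may take $\phi=|e|$ in \eqref{eq:UI}. When \eqref{eq:wald} and \eqref{eq:logU} are substituted in \eqref{eq:step5}, the terms in $L$ and $R$ cancel up to $o(1)$. What remains is
\[
t+\frac{\ell+\bar f}\mu+\bar v+\E[e(U_\sigma);\Gamma]+o(1).
\]
Letting $L\to\infty$ and using \eqref{eq:step4} proves \eqref{eq:B}.

\emph{Step 7: Return to the constraint.} Let $p(T)=Q_{\tau+u}(T)/(c_Ne^{\bar f+\kappa_\theta})$. After a shift of $\ell$, \eqref{eq:B} says that for every fixed $\ell$,
\begin{equation}\label{eq:dual}
\inf_T\bigl\{\mu(\E T-t)+e^\ell p(T)\bigr\}=\ell+1+o(1).
\end{equation}
Taking $\ell=0$ shows that $\E T\le t$ implies $p(T)\ge1-o(1)$. Conversely, let $T$ attain the infimum for $\ell=-\epsilon$. Comparison with \eqref{eq:dual} at any other $\ell$ gives $(e^\ell-e^{-\epsilon})\,p(T)\ge\ell+\epsilon-o(1)$. Letting $\ell$ approach $-\epsilon$ from both sides gives $p(T)\to e^\epsilon$, and hence $\E T-t\to-\epsilon/\mu<0$. Since $\epsilon>0$ is arbitrary, \eqref{eq:cN} proves the proposition. $\Box$

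\subsection{Completing the Proof of Theorem~\ref{thm:exact}}\label{sub:complete}

{\it Proof of the Converse Part:} Combine \eqref{eq:PiQ} and Proposition~\ref{prop:stop} with $u=0$.

{\it Proof of the Achievability Part:} Suppose first that $\theta=0$. Any $T$ followed by the NP test has $\PM\le\beta$, and for $u>0$,
\[
\PFA-\alpha_N(\beta)\le\PP_0(T<N,\ S_N\le\tau)\le Q_{\tau+u}(T)/(1-e^{-u}).
\]
Apply Proposition~\ref{prop:stop}, and then let $u\to\infty$.

Now let $\theta<0$. Here the terminal threshold has to be raised slightly, to use the miss probability saved by early stopping. Fix $u>0$. We first show that
\begin{equation}\label{eq:room}
\Pi_N^\circ=o\bigl(\PP_0(\tau<S_N\le\tau+u)\bigr).
\end{equation}
Since $\tau=td_1+m\psi'(\theta_N)$ and $m\asymp N$, the solution $\vt$ of $\psi'(\vt)=\tau/N$ stays in a compact subset of $\Theta\cap(-\infty,1)$. By \eqref{eq:stone}, the probability in \eqref{eq:room} is at least $e^{N\psi(\vt)-\vt\tau}/(K\sqrt N)$. As $\theta_N$ is now the unconstrained maximizer of $\vt y_N-m\psi(\vt)$, \eqref{eq:deep} gives
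\[
\Pi_N^\circ\le\frac K{\sqrt N}\,e^{-td_1-\vt y_N+m\psi(\vt)}=\frac K{\sqrt N}\,e^{N\psi(\vt)-\vt\tau}\,e^{-t\mu_\vt}.
\]
Since $t\mu_\vt\to\infty$, \eqref{eq:room} follows.

By Proposition~\ref{prop:stop}, choose $T$ with $\E_1T\le t$ and $Q_{\tau+2u}(T)\le(e^{-2\theta u}+o(1))\Pi_N^\circ$. By \eqref{eq:room},
\[
\PP_1(T<N,\ S_N\le\tau+u)\le\frac{e^{\tau+u}\,Q_{\tau+2u}(T)}{1-e^{-u}}=o\bigl(\PP_1(\tau<S_N\le\tau+u)\bigr).
\]
So, with this $T$, the terminal rule that accepts $\HH_0$ when $S_N\le\tau+u$ has $\PM>\beta$ for large $N$. The NP terminal rule has $\PM\le\beta$. Mix the two so that $\PM=\beta$, and let $\chi$ be the resulting conditional probability of accepting $\HH_0$. Since $\E_0[\Lambda_N(g(S_N)-\chi)]=0$,
\[
\PFA-\alpha_N(\beta)=\E_0\bigl[(g(S_N)-\chi)(1-e^{S_N-\tau-u})\bigr].
\]
On $\{T=N\}$ we have $\chi\ge g(S_N)$, with equality when $S_N>\tau+u$, so the integrand is nonpositive. On $\{T<N\}$ it is at most $(1-e^{S_N-\tau-u})^+$. Hence $\Pi_N(\beta,t)\le Q_{\tau+u}(T)\le Q_{\tau+2u}(T)$. Letting $N\to\infty$ and then $u\to0$ finishes the proof. $\Box$

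{\it Discussion (the lattice case):} Let $Y$ have maximal span $b$. Suppose that $\tau$ is an atom of $S_N$, that $\limsup g(\tau)<1$, and that $W_1^\theta$ is non-arithmetic. The last condition excludes only countably many $\theta$, because $\psi(\theta)/(1-\theta)$ is strictly monotone. Define
\[
\lambda_\vt(\upsilon)=|\vt|\,b\sum_{i\in\mathbb Z}h_\vt(\upsilon+ib)\quad(\vt<0),\qquad\lambda_0(\upsilon)=1 .
\]
This function is positive and jointly continuous. Theorem~\ref{thm:exact} then holds with $1/(1-\theta)$ replaced by $\lambda_\theta(0)$, and the proof changes in three places.
\begin{enumerate}
\item The lattice local limit theorem replaces \eqref{eq:stone}, and the cells in Lemma~\ref{lem:local} are the lattice points. The factor $1/(1-\vt)$ in \eqref{eq:loc} becomes $\lambda_\vt(\upsilon)$, where the argument of $h_\vt$ lies in $\upsilon+b\mathbb Z$.
\item In Proposition~\ref{prop:stop} this offset is $u$ for every $n$. The conclusion gains the factor $\lambda_\theta(u)/\lambda_\theta(0)$, which equals $1$ if $\theta=0$ and tends to $1$ as $u\to0$.
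\item In \eqref{eq:room} and afterwards, $\{\tau<S_N\le\tau+u\}$ is replaced by the event that $S_N=\tau$ and the NP test rejects $\HH_0$.
\end{enumerate}

\section{Conclusion}\label{sec:concl}

The optimal expected stopping time of an ODR is governed by the slack between the false alarm level and the NP value. One explicit rule built from this slack is optimal to within a constant number of samples, for every deadline and every feasible pair of error levels. Asymptotically, the slack needed for a given time budget is known up to a factor $1+o(1)$ on both sides of a phase transition and across it.

The constant-gap result has no exceptional regime, but the exact asymptotics do. We have not determined the constant term when $t/N\to1$. In and beyond the transition window, we have also not treated tilts $\theta_N$ that leave every compact subset of $\Theta$, or the excluded lattice cases. In these regimes, Theorem~\ref{thm:main} determines $t_N^*(\alpha,\beta)$ only to within $O(1)$. Another open problem is whether a constant-gap rule exists for composite hypotheses.

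\end{document}
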